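\documentclass[onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\ap}{\boldsymbol{\alpha}\cdot\mathbf{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Is the Non-Commutative Lamb Shift linear in $\theta$?\\
\small{the Dirac hydrogen atom beyond perturbation theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a non-commutative space the coordinates obey $[X_1,X_2]=i\theta$. The usual prediction for the hydrogen atom is that its levels move linearly in $\theta$, while the $S$ levels stay put. In the Dirac theory, however, the first order integral diverges for every state with $j=1/2$, and these are the states of the Lamb shift. In this article, we keep the non-commutative Coulomb potential unexpanded and derive the small $\theta$ behaviour of every Dirac level, with error bounds, for all $0<Z\alpha<\sqrt3/2$. For $j=1/2$ the leading correction is of order $\theta^{\gamma}$, where $\gamma=\sqrt{1-(Z\alpha)^2}<1$. It is followed by a linear term, which we obtain in closed form. We prove that every $j=1/2$ doublet, including the ground state, splits at exactly the order $\theta^\gamma$. The Lamb line therefore has four components instead of two.
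\end{abstract}

\maketitle

\section{Introduction}

Let us begin with a familiar feature of the ordinary hydrogen atom. Schr\"odinger wave-functions are finite at the nucleus. Dirac wave-functions with $j=1/2$ are not: they grow like $r^{\gamma-1}$, with $\gamma=\sqrt{1-(Z\alpha)^2}$. These states are thus especially sensitive to any change of the potential at short distances. A nucleus of radius $R$, for instance, displaces them by an amount proportional to $R^{2\gamma}$ rather than $R^2$ \cite{size}.

Non-commutativity of space, as suggested by string theory \cite{SW}, is another such change. Chaichian, Sheikh-Jabbari and Tureanu \cite{CST}, and later Ghoderao and Ramadevi \cite{GR}, expanded the Coulomb potential to first order in the non-commutative (NC) parameter. The perturbation is proportional to $L_z/r^3$, and in atomic units it gives
\begin{align}\label{old}
\Delta E=-\frac{\theta j_z}{2}\left(1\mp\frac{1}{2l+1}\right)\frac{1}{n^3l(l+1/2)(l+1)}~,\qquad j=l\pm\tfrac12~,
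\end{align}
with no correction for $l=0$. (Our $\theta$ is $\theta_z/2$ in the notation of ref.~\cite{GR}.) Adorno et al.\ \cite{Adorno} carried the calculation over to the Dirac equation, neglecting the small components, and also found that $2S_{1/2}$ stays degenerate. Khodja and Zaim \cite{KZ} gave a related first order treatment. But for $j=1/2$ the relativistic expectation value of $L_z/r^3$ contains $\int_0 r^{2\gamma-3}dr$, which diverges. The finite value quoted for it is an analytic continuation.

Our aim is to find what actually happens to these levels. We show that the analytically continued expression is only the second term of their expansion. The first is of the larger order $\theta^\gamma$, and it splits the $S$ levels as well.

In this article, we first set up relativistic non-commutative quantum mechanics (NCQM). Next we develop estimates which replace the binomial expansion of the potential. We then use them to obtain the spectrum, eqs.~\eqref{main1}--\eqref{main3}, and read off the structure of the Lamb shift.

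\section{Relativistic NCQM - The Formalism}

We use units $\hbar=c=m_e=1$, write $\nu=Z\alpha$, and assume throughout that
\begin{align}
0<\nu<\sqrt3/2~,
\end{align}
which covers $Z\le118$. Taking the $z$-axis along the NC vector, we realise $[X_1,X_2]=i\theta$, $\theta>0$, by the usual change of variables $X_1=x_1-\theta p_2/2$, $X_2=x_2+\theta p_1/2$, $X_3=x_3$. Then
\begin{align}
X^2=r^2+T~,\qquad T=\frac{\theta^2}{4}p_\perp^2-\theta L_z~,
\end{align}
where $\perp$ refers to the $x_1x_2$ plane. On states with $L_z=m$, the planar oscillator $x_\perp^2+\theta^2p_\perp^2/4$ has lowest eigenvalue $\theta(|m|+1)$. Hence $X^2\ge\theta$, and the Coulomb potential of refs.~\cite{GR,Adorno},
\begin{align}
W_\theta=(X^2)^{-1/2}~,
\end{align}
is a bounded operator. With $W_0=1/r$, the Hamiltonian is
\begin{align}
H_\theta=D-\nu W_\theta=H_0+\nu U_\theta~,\qquad D=\ap+\beta~,\qquad U_\theta=W_0-W_\theta~.
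\end{align}
It commutes with $J_z$ and with parity. We always work in a \textit{sector} of fixed parity and fixed $J_z=M$.

We need some standard facts from the commutative theory. Let $\|g\|_s=\|\,|p|^sg\|$ denote the norm of the homogeneous Sobolev space $\dot{\mathcal H}^s$. The inequalities of Hardy and Kato read $\|g/r\|\le2\|g\|_1$ and $\|r^{-1/2}g\|^2\le\frac\pi2\|g\|_{1/2}^2$, and we use them without comment. For $\nu<\sqrt3/2$, $H_0$ is self-adjoint on the domain of $D$ and has a bounded inverse \cite{Thaller,ELS}, so that
\begin{align}\label{H1}
\|H_0^{-1}g\|_1\le C\|g\|~.
\end{align}
Here and below $C$ denotes constants independent of $\theta$. We also have the sharp bound \cite{Kato,ELS}
\begin{align}\label{HD}
\|r^{-1/2}D^{-1}r^{-1/2}\|\le1~.
\end{align}
By scaling it holds for any mass, and in the limit also for $\ap$ in place of $D$.

The normalised bound states of $H_0$ are \cite{BLP}
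\begin{align}
\psi=\frac1r\begin{pmatrix}G\,\Omega_{\kappa M}\\ iF\,\Omega_{-\kappa M}\end{pmatrix},\qquad
E=\left[1+\frac{\nu^2}{(n-|\kappa|+\gamma)^2}\right]^{-1/2},\qquad
\gamma=\sqrt{\kappa^2-\nu^2}~,
\end{align}
where $\kappa=\mp(j+1/2)$ for $j=l\pm1/2$. We put $a=\sqrt{1-E^2}$. The functions $G$ and $F$ are polynomials times $r^\gamma e^{-ar}$, and they satisfy
\begin{align}\label{radial}
G'+\frac\kappa rG=\left(E+1+\frac\nu r\right)F~,\qquad F'-\frac\kappa rF=-\left(E-1+\frac\nu r\right)G~.
\end{align}
The number $|\kappa|-\gamma$ lies in $(0,1)$ and decreases strictly with $|\kappa|$, so levels with different $|\kappa|$ never coincide. The states $\kappa$ and $-\kappa$ have opposite parity. Thus each $E$ is an isolated, simple eigenvalue in its sector.

\section{The Canonical formulation without expansion}

In this section we compare $W_\theta$ with $1/r$. Put $\eps=\sqrt\theta$ and $k=|M|+1/2$. Each component of a spinor in the sector is an eigenfunction of $L_z$, with $k-1\le|m|\le k$.

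\subsection*{The radius cannot shrink much}

For $m\le0$ we clearly have $X^2\ge r^2$. For $m>0$ and $0<c<1$, the oscillator $(1-c)x_\perp^2+\theta^2p_\perp^2/4$ is at least $\theta(m+1)\sqrt{1-c}$. This compensates the term $-\theta m$ as soon as $\sqrt{1-c}\ge m/(m+1)$. Therefore
\begin{align}\label{compare}
X^2\ge c\,r^2~,\qquad c=\frac{2k+1}{(k+1)^2}~,
\end{align}
throughout the sector. Introduce $S=(X^2+\lambda^2)^{-1}$ and $s=(r^2+\lambda^2)^{-1}$, so that
\begin{align}\label{rep}
W_\theta=\frac2\pi\int_0^\infty S\,d\lambda~,\qquad U_\theta=\frac2\pi\int_0^\infty(s-S)\,d\lambda~.
\end{align}
Inversion reverses inequalities between positive operators, so eq.~\eqref{compare} gives
\begin{align}\label{Wbound}
0\le S\le\frac sc~,\qquad 0\le W_\theta\le\frac{1}{\sqrt c\,r}~,\qquad W_\theta^2\le\frac1{c\,r^2}~.
\end{align}
In particular,
\begin{align}\label{crude}
\|r^{1/2}U_\theta h\|\le C\|r^{-1/2}h\|~,\qquad \|U_\theta h\|\le C\|h/r\|~.
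\end{align}

We now check that in every sector
\begin{align}\label{BS}
\nu\,\|W_\theta^{1/2}D^{-1}W_\theta^{1/2}\|\le\frac{2\nu}{\sqrt3}<1~.
\end{align}
For $k=1$ we have $c=3/4$, and this follows from eqs.~\eqref{HD} and \eqref{Wbound}. For $k\ge2$ only orbital momenta $l\ge k-1$ occur, and Hardy's inequality improves to $\|g/r\|\le\|g\|_1/(k-1/2)$. Since $c\,(k-1/2)^2\ge5/4$, we get $W_\theta^2\le D^2$. Hence $W_\theta\le|D|$, and eq.~\eqref{BS} follows again.

We may therefore use the resolvent formula of ref.~\cite{Nenciu},
\begin{align}\label{inverse}
H_\theta^{-1}=D^{-1}+\nu D^{-1}W_\theta^{1/2}\big(1-\nu W_\theta^{1/2}D^{-1}W_\theta^{1/2}\big)^{-1}W_\theta^{1/2}D^{-1}~,
\end{align}
which yields
\begin{align}\label{uniform}
\big\|\,|D|^{1/2}H_\theta^{-1}|D|^{1/2}\big\|\le C\qquad\text{for all }\theta\ge0~.
\end{align}
The same formula with $\ap$ in place of $D$ shows that
\begin{align}\label{massless}
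\ap-\nu V:\ \dot{\mathcal H}^{1/2}\to\dot{\mathcal H}^{-1/2}\quad\text{has a bounded inverse whenever}\quad 0\le V\le\frac{2}{\sqrt3\,r}~.
\end{align}

\subsection*{The perturbation is small in a weak sense}

For smooth, compactly supported $g$ and $h$, the resolvent identity applied once and then twice gives
\begin{align}\label{resolvent}
\ip{g}{(s-S)h}=\ip{g}{STsh}=\ip{sg}{Tsh}-\ip{Tsg}{STsh}~.
\end{align}
Take $g=h$ and $\lambda^2\ge2k\theta$. Dropping the last term and using $|\nabla s|\le2s/r$, we find
\[
\ip{g}{(s-S)g}\le\frac{\theta^2}{4}\|\nabla(sg)\|^2+k\theta\|sg\|^2\le C\theta\lambda^{-2}\|g\|_1^2~.
\]
In the other direction, $X^2\ge r^2-k\theta$ implies $S-s\le2k\theta s^2\le2k\theta\lambda^{-2}r^{-2}$. For $\lambda^2<2k\theta$ we simply use $|\ip{g}{(s-S)g}|\le C\|g/r\|^2$. Integration over $\lambda$ now gives $|\ip{g}{U_\theta g}|\le C\eps\|g\|_1^2$, that is, $\|U_\theta h\|_{-1}\le C\eps\|h\|_1$. We combine this with eq.~\eqref{crude} through $\|g\|_{-1/2}^2\le\|g\|\,\|g\|_{-1}$, and then take the adjoint, to obtain
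\begin{align}\label{weak}
\|U_\theta h\|_{-1/2}\le C\eps^{1/2}\|h\|_1~,\qquad \|U_\theta h\|_{-1}\le C\eps^{1/2}\|h\|_{1/2}~.
\end{align}

\subsection*{The first order potential and its remainder}

The familiar term $-\theta L_z/2r^3$ can be expected to describe $U_\theta$ only for $r>\eps$. Accordingly we define a remainder $Q_\theta$ by
\begin{align}\label{Qdef}
\ip{g}{U_\theta h}=-\frac\theta2\int_{r>\eps}\frac{g^\dagger L_zh}{r^3}\,d^3x+Q_\theta(g,h)~.
\end{align}
For $h$ smooth away from the origin, let $[h]=|h|+r|\nabla h|+r^2|\nabla\nabla h|$ and
\begin{align}
\tn{h}_\theta^2=\int_{r<2\eps}\frac{|h|^2}{r}\,d^3x+\theta^2\int_{r>\eps}\frac{[h]^2}{r^5}\,d^3x~.
\end{align}

Suppose first that $h$ has compact support in $r\ge\eps$. There $\theta/r^2\le1$ and $[s]\le Cs$, so $|Tsh|\le C\theta s[h]$. The first equality in eq.~\eqref{resolvent}, with $0\le S\le s/c$, gives for any $g$
\begin{align}\label{master}
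|\ip{g}{U_\theta h}|\le C\theta\int_0^\infty\|s^{1/2}g\|\,\|s^{3/2}[h]\|\,d\lambda\le C\|r^{-1/2}g\|\,\tn{h}_\theta~.
\end{align}
The last step is the Cauchy-Schwarz inequality, with $\int s\,d\lambda\propto r^{-1}$ and $\int s^3d\lambda\propto r^{-5}$. If $g$ also has compact support in $r\ge\eps$, we use the second equality in eq.~\eqref{resolvent}. As $\frac2\pi\int s^2d\lambda=1/2r^3$, the $L_z$ part of $\ip{sg}{Tsh}$ produces exactly the integral in eq.~\eqref{Qdef}. What is left is
\[
Q_\theta(g,h)=\frac2\pi\int_0^\infty\left(\frac{\theta^2}4\ip{p_\perp sg}{p_\perp sh}-\ip{Tsg}{STsh}\right)d\lambda~,
\]
and the same integrals over $\lambda$ bound both terms by $C\tn g_\theta\tn h_\theta$.

Now let $g$ and $h$ have any bounded support. Fix a smooth $\eta$ with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$, and split each function into an outer part, such as $\eta(r/\eps)h$, and an inner part. Terms with two inner parts are bounded by eq.~\eqref{crude}, and mixed terms by eq.~\eqref{master}. Replacing $\eta^2$ by the sharp cut at $r=\eps$ costs at most $C\int_{\eps<r<2\eps}|g||h|/r$. We arrive at
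\begin{align}\label{key}
\|r^{1/2}U_\theta h\|\le C\tn h_\theta~,\qquad |Q_\theta(g,h)|\le C\tn g_\theta\tn h_\theta~,
\end{align}
where $C$ depends only on $k$. If $\tn h_\theta$ is finite, the truncations $h_R=(1-\eta(r/R))h$ converge to $h$ in this norm as $R\to\infty$. So $U_\theta h$, $Q_\theta$ and eq.~\eqref{key} extend by continuity to all such functions, even those which are not square integrable.

\section{Dirac Hydrogen Atom in NCQM}

Fix a bound state $\psi$ with energy $E$. Since $H_\theta^{-1}-H_0^{-1}=-\nu H_\theta^{-1}U_\theta H_0^{-1}$, eqs.~\eqref{H1}, \eqref{uniform} and \eqref{weak} give
\begin{align}
\|H_\theta^{-1}-H_0^{-1}\|\le C\theta^{1/4}~.
\end{align}
For small $\theta$ the sector thus contains exactly one eigenvalue $E+\Delta E$ near $E$. It is simple, and the rest of the spectrum keeps a fixed distance from $E$.

We locate it with a trial function, in the manner of Temple and Kato \cite{Temple}. Let $\Pi$ be the projection on the perturbed eigenvector, and let $\mathcal R$ equal $(H_\theta-E)^{-1}$ on the range of $1-\Pi$ and zero on that of $\Pi$. By the spectral theorem $\mathcal R=H_\theta^{-1}+H_\theta^{-1}b(H_\theta)H_\theta^{-1}$, where $b(x)=-x$ at the eigenvalue and $b(x)=Ex/(x-E)$ on the rest of the spectrum. This $b$ is uniformly bounded, so $\mathcal R$ also obeys eq.~\eqref{uniform}. Take $\Psi$ with $|D|^{1/2}\Psi\in L^2$, and set
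\[
\Xi=(H_\theta-E)\Psi~,\qquad \xi=\|\,|D|^{-1/2}\Xi\|~.
\]
Then $\Psi=\Pi\Psi+\mathcal R\Xi$ and $\ip\Psi\Xi=\Delta E\,\|\Pi\Psi\|^2+\ip{\Xi}{\mathcal R\Xi}$, which gives
\begin{align}\label{temple}
\Delta E=\frac{\ip\Psi\Xi+O(\xi^2)}{\|\Psi\|^2+O(\xi^2)}~.
\end{align}

We also need the first order integral. The Clebsch-Gordan calculation of refs.~\cite{CST,GR} gives $\ip{\Omega_{\kappa M}}{L_z\Omega_{\kappa M}}=M\big(1+\frac1{2\kappa+1}\big)$. The expectation value of $L_z/r^3$ is therefore $MI$, with
\begin{align}\label{Idef}
I=\int_0^\infty\left[\Big(1+\frac1{2\kappa+1}\Big)G^2+\Big(1-\frac1{2\kappa-1}\Big)F^2\right]\frac{dr}{r^3}~.
\end{align}
For $|\kappa|=1$ the integral diverges, and we define $I$ by analytic continuation in the power of $r$. In the appendix we show that in all cases
\begin{align}\label{I}
I=\frac{4a^3}{\gamma(4\gamma^2-1)(4\kappa^2-1)}\left[6E\kappa(E\kappa-1)\frac{\kappa^2-1}{\gamma^2-1}+2E\kappa-2\kappa^2+1\right].
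\end{align}

\subsection*{States with $j\ge3/2$}

Here $\Psi=\psi$ is good enough. As $[\psi]\le Cr^{\gamma-1}e^{-ar/2}$ and $\gamma\ne2$, we have $\tn\psi_\theta^2=O(\theta^{\min(\gamma,2)})$. By eq.~\eqref{key}, both $\xi^2$ and $Q_\theta(\psi,\psi)$ are of this order. Extending the integral in eq.~\eqref{Qdef} to the origin costs $O(\theta^\gamma)$. So eq.~\eqref{temple} gives $\Delta E=-\nu\theta MI/2+O(\theta^{\min(\gamma,2)})$.

\subsection*{States with $j=1/2$}

Now $k=1$ and $1/2<\gamma<1$. By eq.~\eqref{radial}, $F/G\to(\gamma+\kappa)/\nu$ at the origin. With a suitable sign of $\psi$ we can therefore write
\begin{align}
\psi=\sqrt\cN\,u+\varrho~,\qquad [\varrho]\le Cr^\gamma\quad\text{for all }r>0~,
\end{align}
where, with $b_\pm=\sqrt{(1\pm\gamma)/2}$,
\begin{align}
u=r^{\gamma-1}\begin{pmatrix}b_+\Omega_{-1,M}\\-ib_-\Omega_{1,M}\end{pmatrix}\quad(\kappa=-1)~,\qquad
u=r^{\gamma-1}\begin{pmatrix}b_-\Omega_{1,M}\\ ib_+\Omega_{-1,M}\end{pmatrix}\quad(\kappa=+1)~.
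\end{align}
The number $\cN=\lim_{r\to0}r^{-2\gamma}(G^2+F^2)>0$ is read off from the explicit wave-functions \cite{BLP}. With $N=\nu/a$ it is
\begin{align}\label{N}
\cN=\frac{(2a)^{2\gamma+1}\,\Gamma(2\gamma+n)}{N^2\,(n-1)!\,\Gamma(2\gamma+1)^2}\left[1-\frac{\kappa\gamma(n-1)}{N-\kappa}\right].
\end{align}
Direct integration gives $\tn u_\theta=O(\eps^\gamma)$ and $\tn\varrho_\theta=O(\eps^{\gamma+1})$.

Near the origin, the integrand of eq.~\eqref{Idef} is $\frac43b_-^2\cN r^{2\gamma-3}+O(r^{2\gamma-2})$. Hence
\[
\int_{r>\eps}\frac{\psi^\dagger L_z\psi}{r^3}\,d^3x=\frac M3\,\cN\eps^{2\gamma-2}+MI+O(\eps^{2\gamma-1})~.
\]
The rescaling $x\to\eps x$ turns $W_\theta$ into $W_1/\eps$, and $u$ is homogeneous, so $Q_\theta(u,u)=\theta^\gamma Q_1(u,u)$. Using eq.~\eqref{key} for the terms with $\varrho$, we find
\begin{align}\label{first}
\ip{\psi}{U_\theta\psi}=\cN q\,\theta^\gamma-\frac\theta2MI+O(\eps^{2\gamma+1})~,\qquad
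q=Q_1(u,u)-\frac M6=\lim_{R\to\infty}\ip{u_R}{U_1u_R}~.
\end{align}

This is not yet the answer, because the higher orders in $U_\theta$ also contribute to $\theta^\gamma$. We sum them by correcting the wave-function at distances of order $\eps$, where the mass is negligible. Let $f=U_1u$. By eq.~\eqref{key} we have $r^{1/2}f\in L^2$, so $f\in\dot{\mathcal H}^{-1/2}$. By eq.~\eqref{massless} there is a unique $\varphi\in\dot{\mathcal H}^{1/2}$ in the sector with
\begin{align}\label{phi}
(\ap-\nu W_1)\varphi=-\nu f~.
\end{align}

To use $\varphi$ in a trial function we must show that it is square integrable. First we check that $f\in\dot{\mathcal H}^{-1}$. The inner part of $u$ is in $L^2$, and is handled by the adjoint of the second bound in eq.~\eqref{crude}. For the outer part $h=\eta u_R$ we have $\|s^{3/2}[h]\|\le C(1+\lambda)^{\gamma-5/2}$, uniformly in $R$. This is integrable, so the first inequality of eq.~\eqref{master} gives $|\ip g{U_1h}|\le C\|g/r\|$, as required. Together with eq.~\eqref{weak}, this shows that
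\[
(\ap-\nu/r)\varphi=f_*~,\qquad f_*=-\nu f-\nu U_1\varphi\in\dot{\mathcal H}^{-1}\cap\dot{\mathcal H}^{-1/2}~.
\]
Now restore a mass $\mu>0$ and let $\varphi^{(\mu)}=(\ap+\mu\beta-\nu/r)^{-1}f_*$. For $\mu=1$, eq.~\eqref{uniform} and the adjoint of eq.~\eqref{H1} give
\[
\|\varphi^{(\mu)}\|_{1/2}\le C\|f_*\|_{-1/2}~,\qquad \|\varphi^{(\mu)}\|\le C\|f_*\|_{-1}~.
\]
Both bounds are scale invariant, so they hold for every $\mu$ with the same $C$. A weak limit along a sequence $\mu\to0$ lies in $L^2\cap\dot{\mathcal H}^{1/2}$ and solves the massless equation. By eq.~\eqref{massless} it equals $\varphi$. Thus $\varphi\in L^2$.

Our trial function is
\begin{align}
\Psi=\psi+\sqrt\cN\,\varphi_\eps~,\qquad \varphi_\eps(x)=\eps^{\gamma-1}\varphi(x/\eps)~.
\end{align}
Here $\|\varphi_\eps\|=O(\eps^{\gamma+1/2})$ and $\|r^{-1/2}\varphi_\eps\|=O(\eps^\gamma)$. The rescaled eq.~\eqref{phi} reads $(\ap-\nu W_\theta)\varphi_\eps=-\nu U_\theta u$. It cancels the dominant part of $(H_\theta-E)\psi=\nu U_\theta\psi$ and leaves
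\[
\Xi=\nu U_\theta\varrho+\sqrt\cN\,(\beta-E)\varphi_\eps~.
\]
By eq.~\eqref{key}, the quantities $\xi^2$, $\ip{U_\theta\varrho}{\varphi_\eps}$ and $\ip{\varphi_\eps}{\Xi}$ are all $O(\eps^{2\gamma+1})$. Consequently
\begin{align}\label{second}
\ip\Psi\Xi&=\nu\ip\psi{U_\theta\psi}+\nu\sqrt\cN\ip{U_\theta\psi}{\varphi_\eps}+\sqrt\cN\ip{\varphi_\eps}\Xi\nonumber\\
&=\cN K_M\theta^\gamma-\frac{\nu\theta}2MI+O(\eps^{2\gamma+1})~,
\end{align}
where we have used eq.~\eqref{first} and defined
\begin{align}\label{K}
K_M=\nu q-\nu^2\ip{f}{(\ap-\nu W_1)^{-1}f}
=\nu q-\sum_{i=0}^\infty\nu^{i+2}\big\langle f,(\ap)^{-1}\big[W_1(\ap)^{-1}\big]^if\big\rangle~.
\end{align}
The series converges at least as fast as $\sum(2\nu/\sqrt3)^i$. The denominator in eq.~\eqref{temple} is $1+O(\eps^{\gamma+1/2})$. It changes the result by $O(\eps^{3\gamma+1/2})$, which is within the error because $\gamma>1/2$. So $\Delta E$ is given by the right hand side of eq.~\eqref{second}.

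The constant $K_M$ does not involve $n$. Nor does it depend on the sign of $\kappa$: exchanging upper and lower components commutes with $\ap$ and $W_\theta$, and maps one $u$ to the other up to a phase.

\subsection*{The new term does not vanish}

A rotation by $\pi$ about the $x_1$-axis reverses $J_z$ and $L_z$. We can therefore compute both constants with $M=+1/2$, where $L_z$ is $0$ or $1$, provided that for $K_{\pm1/2}$ we use the potential
\[
W_\pm=(X_0^2\mp L_z)^{-1/2}~,\qquad X_0^2=r^2+p_\perp^2/4~.
\]
The operators $X_0^2$ and $L_z$ commute. So $Y=W_+-W_-$ vanishes on $L_z=0$, while on $L_z=1$ convexity gives
\[
Y=\frac12\int_{-1}^1(X_0^2+\tau)^{-3/2}d\tau\ge X_0^{-3}~.
\]
For $0\le t\le1$, the potential $V_t=W_-+tY$ satisfies the condition in eq.~\eqref{massless}. Define $q_t$, $f_t$, $\varphi_t$ and $K(t)$ as before, with $V_t$ in place of $W_1$, and let $\mathcal G_t=(\ap-\nu V_t)^{-1}$. Then $\dot q_t=-\lim_R\ip{u_R}{Yu_R}$, $\dot f_t=-Yu$ and $\dot{\mathcal G}_t=\nu\mathcal G_tY\mathcal G_t$. The three contributions combine into a square,
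\begin{align}\label{monotone}
\dot K(t)=-\nu\lim_{R\to\infty}\ip{u_R+\varphi_t}{Y(u_R+\varphi_t)}~.
\end{align}
The $L_z=1$ part of $u$ is non-zero and homogeneous of degree $\gamma-1$. It cannot be cancelled by $\varphi_t$, since $r^{-1/2}\varphi_t\in L^2$. There is thus a smooth, compactly supported $w$ with $L_z=1$ and $\ip w{u+\varphi_t}\ne0$. For large $R$,
\[
|\ip w{u+\varphi_t}|^2\le\ip w{X_0^3w}\,\ip{u_R+\varphi_t}{Y(u_R+\varphi_t)}~.
\]
Hence $\dot K<0$, and $K_{-1/2}>K_{+1/2}$.

We can interpolate in the same way from $W_-$ to $1/r$, where $K=0$. This time $Y=1/r-W_-\ge1/r-(r^2+L_z)^{-1/2}$, which is a strictly positive function on $L_z=1$. So eq.~\eqref{monotone} also gives $K_{-1/2}>0$.

Finally let $\nu\to0$, taking $\kappa=-1$. Let $u_0$ be the constant spinor with upper part $\Omega_{-1,M}$ and lower part zero. In the norm $\tn\cdot_1$, the upper part of $u-u_0$ is $O(\nu^2)$ and the lower part is $O(\nu)$. Since $Q_1$ does not couple the two parts, eq.~\eqref{key} gives $Q_1(u,u)=Q_1(u_0,u_0)+O(\nu^2)$. In the appendix we find $Q_1(u_0,u_0)=\frac14\ln2$. Similarly,
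\[
\ip f{(\ap-\nu W_1)^{-1}f}=\ip{U_1u_0}{(\ap)^{-1}U_1u_0}+O(\nu)=O(\nu)~,
\]
because $(\ap)^{-1}$ maps upper components to lower ones. Inserting these values in eq.~\eqref{K} fixes $K_M$ up to $O(\nu^3)$.

\subsection*{The spectrum}

We have now proved the following. \textit{Let $0<\nu<\sqrt3/2$. For each Dirac bound state $(n,\kappa,M)$ and all sufficiently small $\theta>0$, $H_\theta$ has exactly one eigenvalue $E+\Delta E$ near $E$ with the same $J_z$ and parity. As $\theta\to0$,}
\begin{align}
\Delta E&=-\frac{\nu MI}{2}\,\theta+O\big(\theta^{\min(\gamma,2)}\big)&&\text{for } j\ge3/2~,\label{main1}\\
\Delta E&=\cN K_M\,\theta^\gamma-\frac{2\nu Ma^3(2E\kappa-1)}{3\gamma(4\gamma^2-1)}\,\theta+O\big(\theta^{\gamma+1/2}\big)&&\text{for } j=1/2~,\label{main2}
\end{align}
\textit{with $I$, $\cN$ and $K_M$ given by eqs.~\eqref{I}, \eqref{N} and \eqref{K}. The two constants $K_{\pm1/2}$ depend only on $\nu$. They satisfy}
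\begin{align}\label{main3}
K_{-1/2}>\max\big(0,K_{+1/2}\big)~,\qquad\text{and}\qquad K_M=\nu\left(\frac{\ln2}4-\frac M6\right)+O(\nu^3)\quad\text{as }\nu\to0~.
\end{align}

Eq.~\eqref{main1} justifies the first order method of refs.~\cite{Adorno,KZ} for $j\ge3/2$, with the small components retained. For $l\ge1$ and small $\nu$ we have $I\simeq4\nu^3/[n^3|\kappa|(2\kappa+1)^2]$, and the linear term reduces to eq.~\eqref{old}. The $\theta^\gamma$ term is absent from those calculations. That a singular NC potential can spoil analyticity in $\theta$ was observed by Nieto, Pisani and Falomir \cite{NPF}, who found logarithms for an inverse square potential in the plane, at first order in its strength.

\section{Lamb Shift and its Non-commutative structure}

By eqs.~\eqref{main2} and \eqref{main3}, every $j=1/2$ doublet splits according to
\begin{align}\label{split}
\lim_{\theta\to0}\frac{\Delta E_{M=-1/2}-\Delta E_{M=+1/2}}{\theta^\gamma}=\cN\,\big(K_{-1/2}-K_{+1/2}\big)>0~.
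\end{align}
This includes $1S_{1/2}$ and $2S_{1/2}$. The reason is that the lower component of an $S$ state is a $p$-wave, which does feel $L_z$. The ratio of any two such splittings tends to the ratio of the explicit numbers $\cN$, in which both $\theta$ and $K_M$ have dropped out.

Let us treat the radiative Lamb shift as an additive constant, as in ref.~\cite{GR}. To leading order, the line $2S_{1/2}^{M}\to2P_{1/2}^{M'}$ is displaced by $(\cN_{2S}K_M-\cN_{2P}K_{M'})\theta^\gamma$. Eq.~\eqref{N} shows that $\cN_{2S}>\cN_{2P}$, so these four displacements are all different. The Lamb line has four components, where refs.~\cite{CST,GR,Adorno} have two.

For light atoms the coefficients become elementary. Put $\Lambda=(\nu^2\theta)^{\gamma-1}$, and note that $\nu^2\theta$ is the NC parameter in units of the squared Bohr radius. The two terms of eq.~\eqref{main2} are then
\begin{align}
nS_{1/2}:&\qquad\frac{\nu^4\theta}{n^3}\left[\Big(\ln2-\frac{2M}3\Big)\Lambda+\frac{2M}3\right],\label{nS}\\
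nP_{1/2}:&\qquad\frac{\nu^4\theta}{n^3}\left[\frac{\nu^2(n^2-1)}{4n^2}\Big(\ln2-\frac{2M}3\Big)\Lambda-\frac{2M}9\right],
\end{align}
each up to a factor $1+O(\nu^2)$ independent of $\theta$.

In hydrogen $\Lambda$ is very close to $1$ for any realistic $\theta$, so both terms are needed. In eq.~\eqref{nS} their $M$-dependent parts nearly cancel and leave a splitting
\begin{align}
\frac{\nu^6\theta}{3n^3}\left[\ln\frac1{\nu^2\theta}+O(1)\right].
\end{align}
The $M$-independent part does not cancel, and it raises $nS_{1/2}$ by $\nu^4\theta\ln2/n^3$. For $n=2$ this is $\frac92\ln2\approx3.1$ times the whole $2P_{1/2}$ splitting $\nu^4\theta/36$ given by eq.~\eqref{old}. These figures refer to the two displayed terms. The constant in the remainder of eq.~\eqref{main2} depends on $\nu$ and on the level, and we have not evaluated it.

An $M$-independent shift of $S$ levels was found earlier by Gnatenko, Krynytskyi and Tkachuk \cite{GKT}, who kept the square root unexpanded in a rotationally invariant Schr\"odinger model. Their coefficient is $1.72\pi/8\approx0.675$ in place of $\ln2\approx0.693$; it is obtained by treating the angle between the NC vector and the momentum as a number. Spin-dependent $1S$ shifts appear in refs.~\cite{Stern,KZ}, but there they come from an additional vector potential of NC gauge theory. The splitting \eqref{split} needs only the Coulomb potential, and no cut-off.

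\section{Conclusion}

In this article, we have obtained the small $\theta$ behaviour of all levels of the non-commutative Dirac hydrogen atom for $Z\le118$. First order perturbation theory is correct for $j\ge3/2$. For $j=1/2$ it misses a leading term of order $\theta^\gamma$, which shifts and splits the $S$ levels and is governed by just two constants for each $Z$. Like the calculations it extends, ours is for a static point nucleus. A nucleus much larger than $\sqrt\theta$ smooths the potential before non-commutativity does, so nuclear size, as well as radiative corrections, would have to be included before deriving experimental bounds on $\theta$.

\appendix*
\section*{Appendix}

We first evaluate $I$ by the virial method of refs.~\cite{Shabaev,Suslov}, where the convergent moments below can also be found. Let $A_\sigma$, $B_\sigma$ and $C_\sigma$ be the integrals over $(0,\infty)$ of $r^\sigma$ times $G^2+F^2$, $G^2-F^2$ and $2GF$. Differentiating these three functions with eq.~\eqref{radial} and integrating by parts gives
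\begin{align}
-\sigma A_{\sigma-1}&=-2\kappa B_{\sigma-1}+2C_\sigma~,\nonumber\\
-\sigma B_{\sigma-1}&=-2\kappa A_{\sigma-1}+2\nu C_{\sigma-1}+2EC_\sigma~,\\
-\sigma C_{\sigma-1}&=-2\nu B_{\sigma-1}+2A_\sigma-2EB_\sigma~.\nonumber
\end{align}
These relations persist under analytic continuation in $\sigma$. The poles of the moments lie at $-2\gamma-1,-2\gamma-2,\dots$, none of which equals $-3$. We start from the known values \cite{Shabaev,Suslov}
\[
A_{-1}=\frac{Ea^2}\nu+\frac{a^3}\gamma~,\qquad B_{-1}=\frac{a^2}\nu~,\qquad C_{-1}=\frac{\kappa a^3}{\nu\gamma}~.
\]
With $\omega=2a^3/[\gamma(4\gamma^2-1)]$, the case $\sigma=-1$ gives
\[
A_{-2}=\frac{\omega\kappa}\nu(2E\kappa-1)~,\qquad B_{-2}=\frac\omega\nu(2\gamma^2-E\kappa)~,\qquad C_{-2}=\omega(2E\kappa-1)~,
\]
and then $\sigma=-2$ gives
\[
A_{-3}=\omega\,\frac{3E^2\kappa^2-3E\kappa-\gamma^2+1}{\gamma^2-1}~,\qquad B_{-3}=\omega\,\frac{E(1+2\gamma^2-3E\kappa)}{\gamma^2-1}~.
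\]
Eq.~\eqref{Idef} says that $I=[(4\kappa^2-2)A_{-3}+2\kappa B_{-3}]/(4\kappa^2-1)$, and substitution yields eq.~\eqref{I}.

Next we evaluate $Q_1(u_0,u_0)$. The Gaussian $g_\delta=e^{-\delta r^2}$ has $L_z=0$, and $\tn{g_\delta-1}_1\to0$ as $\delta\to0$. Since $|u_0|^2=1/4\pi$,
\[
Q_1(u_0,u_0)=\frac1{4\pi}\lim_{\delta\to0}\ip{g_\delta}{U_1g_\delta}~,\qquad U_1=\int_0^\infty\frac{e^{-tr^2}-e^{-tX^2}}{\sqrt{\pi t}}\,dt~.
\]
On $L_z=0$, the oscillator $x_\perp^2+p_\perp^2/4$ has eigenvalues $2i+1$, $i=0,1,\dots$, and eigenfunctions $\sqrt{2/\pi}\,e^{-x_\perp^2}L_i(2x_\perp^2)$, where $L_i$ is a Laguerre polynomial. Their overlaps with $e^{-\delta x_\perp^2}$ are $\sqrt{2\pi}\,(\delta-1)^i/(\delta+1)^{i+1}$. Summing the geometric series and integrating over $x_3$, we get
\begin{align}
\ip{g_\delta}{U_1g_\delta}=\pi\int_0^\infty\frac{dt}{\sqrt{t(t+2\delta)}}\left[\frac1{t+2\delta}-\frac1{(1+\delta^2)\sinh t+2\delta\cosh t}\right].
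\end{align}
The integrand is non-negative and at most $t^{-2}$. For $t,\delta\le1$ the two denominators differ by at most $Ct(t+2\delta)^2$, so the integrand is also bounded. By dominated convergence the limit is
\begin{align}
\pi\int_0^\infty\frac{dt}t\left[\frac1t-\frac1{\sinh t}\right]=2\pi\sum_{i=1}^\infty(-1)^{i+1}\int_0^\infty\frac{dt}{t^2+\pi^2i^2}=\pi\ln2~,
\end{align}
which gives $Q_1(u_0,u_0)=\frac14\ln2$.

\end{document}
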